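\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Friction, stability and Earnshaw's theorem]
{Friction, stability and Earnshaw's theorem for solenoidal force fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optical Earnshaw theorem asserts that radiation pressure alone cannot trap a small particle, because this force is divergence-free. We prove that, for a particle with mass and viscous friction, this assertion is false. In every dimension $n\geq 2$, we give a divergence-free homogeneous cubic force field whose equilibrium is asymptotically stable for all positive values of the mass and of the friction coefficient. We also give an analytic divergence-free field whose equilibrium attracts every motion when the friction is large enough. The local stability is determined by the $6$-jet of the field. As applications, we construct a trap from finitely many plane light waves with uniform total intensity, and a steady solution of the Navier--Stokes equations with a stagnation point that attracts all nearby slow heavy particles.
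\end{abstract}

\maketitle

\section{Introduction}

In 1842, S. Earnshaw \cite{Earnshaw} showed that inverse square forces cannot hold a particle in stable equilibrium in empty space. The usual explanation uses only that such forces are {\bf solenoidal}, that is, divergence-free: their flux through a closed surface vanishes, so they cannot point inwards all over that surface. For this reason, the same impossibility has been expected for solenoidal forces that have no potential. In this article, we study it for a particle of mass $m>0$ in a medium with friction coefficient $\gamma>0$:
\begin{equation}\label{newton}
m\ddot q+\gamma \dot q=F(q),\qquad q\in\R^n.
\end{equation}

\begin{definition}
Let $F$ be a locally Lipschitz vector field near $0\in \R^n$ with $F(0)=0$. We say that $F$ is a {\bf trap} for $(m,\gamma)$ if the equilibrium $(q,\dot q)=(0,0)$ of \eqref{newton} is asymptotically stable. If, in addition, $F$ is defined on $\R^n$ and every solution converges to this equilibrium as $t\to+\infty$, we say that $F$ is a {\bf global trap} for $(m,\gamma)$.
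\end{definition}

In 1983, A. Ashkin and J. P. Gordon \cite{AG} observed that the scattering force of light on a small dielectric particle is proportional to the Poynting vector, and hence solenoidal. They concluded from the flux argument that this force alone cannot trap the particle. This statement is known as the {\it optical Earnshaw theorem}. Later traps avoided its hypotheses, by using beams that alternate in time \cite{Ashkin} or the internal states of an atom \cite{Pritchard}. However, the flux argument says only that the force is not restoring in all directions. It does not decide the stability of \eqref{newton}, and so it leaves open the following.
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A.} Can an analytic solenoidal force field be a trap?
\end{enumerate}

The answer is negative in all the classical cases. If $F=-\nabla W$ with $W$ harmonic and non-constant, there are states arbitrarily near the equilibrium with smaller energy, and they cannot converge to it. If $m=0$ or $\gamma=0$, the flow preserves volume, so no equilibrium is asymptotically stable. If $DF(0)$ has a non-zero eigenvalue, the equilibrium is unstable (see Proposition \ref{nilpotent}). For $\gamma=0$, V. V. Kozlov \cite{Kozlov} discussed the conjecture that every isolated equilibrium in a solenoidal force field is unstable, and proved it under general position conditions.

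The same equation appears in fluid mechanics. A small heavy particle with response time $\tau>0$, carried by a steady incompressible flow $u$, is modelled by $\tau\ddot q=u(q)-\dot q$. Here the field is subject to further equations.
\begin{enumerate}[leftmargin=*]
\item[]{\bf Question B.} Can a stagnation point of a steady solution of the incompressible Navier--Stokes equations be asymptotically stable for heavy particles?
\end{enumerate}

The work closest to ours comes from this setting. M. R. Maxey \cite{Maxey} derived the approximation $\dot q\approx u-\tau (u\cdot\nabla)u$ for small $\tau$. T. Sapsis and G. Haller \cite{SH} used it to give a criterion for clustering on closed streamlines and invariant tori. In the plane, the mean drift across a closed streamline is governed by the integral of $\det Du$ over the region that it encloses. Attracting points are known for pairs of point vortices, in a rotating frame, where centrifugal and Coriolis forces are also present (see \cite{NAB} and \cite{RPG}).

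We prove that Questions A and B both have a positive answer. For instance, let
$$
\psi(x_1,x_2)=(x_1^2+x_2^2)^2+400x_1^2x_2^2 .
$$
Then the solenoidal field
$$
F(x_1,x_2,y)=\Big(-\frac{\partial\psi}{\partial x_2}+\frac32y^2x_1,\ \frac{\partial\psi}{\partial x_1}+\frac32y^2x_2,\ -y^3\Big)
$$
is a trap in $\R^3$ for all $m,\gamma>0$. The drift that we use is the one of \cite{Maxey} and \cite{SH}. What is new is that it can point inwards on all the streamlines around an equilibrium at once, and that it then controls the exact dynamics, with no smallness assumption on the inertia. Our results concern positive friction, and they do not settle Kozlov's conjecture (see Remark \ref{limits}).

The article has four more sections.

In Section \ref{prelim}, we fix the notation and show that a solenoidal trap must be degenerate.

In Section \ref{plane}, we construct a Lyapunov function for the planar problem. Homogeneity reduces the construction to the sign of one integral on the circle (see Lemma \ref{sign}).

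In Section \ref{traps}, we answer Question A in every dimension $n\geq2$, both locally (see Theorem \ref{local} and Corollary \ref{cubic}) and globally (see Theorem \ref{global}).

In Section \ref{applications}, we realize a trap by radiation pressure (see Theorem \ref{optical}) and we answer Question B (see Theorem \ref{fluid}).

\section{Preliminaries}\label{prelim}

\subsection{Normalization and degeneracy}
Taking $\gamma t/m$ as the new time, we can write \eqref{newton} as
\begin{equation}\label{normal}
\ddot q+\dot q=\lambda F(q),\qquad \lambda=m/\gamma^2 .
\end{equation}

\begin{proposition}\label{nilpotent}
Let $F$ be a $C^1$ solenoidal field with $F(0)=0$. If the equilibrium of \eqref{normal} is Lyapunov stable, then $DF(0)$ is nilpotent.
\end{proposition}
\begin{proof}
Otherwise, since its trace is zero, $\lambda DF(0)$ has an eigenvalue $\mu\neq0$ with ${\rm Re}\,\mu\geq0$. The number $z=1+4\mu$ satisfies ${\rm Re}\,z\geq1$ and $|z|>1$. Hence ${\rm Re}\sqrt z=\sqrt{(|z|+{\rm Re}\,z)/2}>1$. Thus, the linearization of \eqref{normal} has the eigenvalue $(\sqrt z-1)/2$, which has positive real part, and the equilibrium is unstable.
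\end{proof}

In particular, no solenoidal trap can be detected by linearization.

\subsection{The stream function}
For $x=(x_1,x_2)\in\R^2$, we set $Jx=(-x_2,x_1)$ and
$$
\psi(x)=|x|^4+400x_1^2x_2^2,\qquad G=J\nabla\psi,\qquad N=\sqrt\psi .
$$
The field $G$ is solenoidal, homogeneous of degree $3$ and tangent to the level curves of $\psi$. The function $N$ is $C^1$ on $\R^2$ and homogeneous of degree $2$. In polar coordinates,
$$
\psi=r^4g(\theta),\qquad g(\theta)=1+100\sin^22\theta .
$$
In particular, $|x|^2\leq N(x)\leq 11|x|^2$. Since $\psi=x_1^4+402x_1^2x_2^2+x_2^4$, we have
\begin{equation}\label{hessian}
\Delta\psi=816|x|^2,\qquad \det D^2\psi=144\,(101|x|^4-34\psi).
\end{equation}

We write the points of $\R^n$ as $q=(x,y)\in\R^2\times\R^{n-2}$, and we denote $y^{[3]}=(y_1^3,\dots,y_{n-2}^3)$. When $n=2$, all the terms that involve $y$ are omitted. The letters $c$ and $C$ denote positive constants that may change from line to line.

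\section{A Lyapunov function for the planar problem}\label{plane}

\subsection{The mean drift on the circle}

\begin{lemma}\label{sign}
We have $\displaystyle\int_0^{2\pi}\big(101g^{-3/2}-34g^{-1/2}\big)\,d\theta<0$.
\end{lemma}
\begin{proof}
Let $f(t)=1+100\sin^2t$. The integral is equal to $4(101B-34A)$, where
$$
A=\int_0^{\pi/2}f^{-1/2}\,dt,\qquad B=\int_0^{\pi/2}f^{-3/2}\,dt .
$$
Since $\sin t\leq t$, we have
$$
A\geq\int_0^{\pi/2}\frac{dt}{\sqrt{1+100t^2}}=\frac{{\rm arsinh}(5\pi)}{10}>\frac{\log(10\pi)}{10}>\frac13 .
$$
On $[0,\pi/2]$, we have $1\leq\cos t+\sin^2t$ and $\sin^2t\leq f/100$. Hence
$$
B\leq\int_0^1\frac{ds}{(1+100s^2)^{3/2}}+\frac A{100}=\frac1{\sqrt{101}}+\frac A{100}.
$$
Therefore $101B-34A\leq\sqrt{101}-32A<\sqrt{101}-32/3<0$.
\end{proof}

\begin{lemma}\label{corrector}
There are a constant $c_0>0$ and a $C^1$ function $h\colon\R^2\to\R$, positively homogeneous of degree $4$, such that
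$$
\nabla h\cdot G-\nabla N\cdot(DG\,G)=-c_0N^3 .
$$
\end{lemma}
\begin{proof}
Let $\mathcal H=D^2\psi$. Differentiating $\nabla\psi\cdot G=0$ along $G$, we obtain
$$
-\nabla\psi\cdot(DG\,G)=G^T\mathcal HG=\nabla\psi^T\,{\rm adj}(\mathcal H)\,\nabla\psi .
$$
By Euler's identity, $\mathcal Hx=3\nabla\psi$ and $x^T\mathcal Hx=12\psi$. So the right-hand side is $\frac43\psi\det\mathcal H$. By \eqref{hessian}, for $x\neq0$,
$$
-\nabla N\cdot(DG\,G)=\tfrac23N\det\mathcal H=96N^3\,(101g^{-1}-34).
$$
We look for $h$ in the form $h=N^2k(\theta)$. Since $\nabla N\cdot G=0$ and
$$
\nabla\theta\cdot G=\frac{x\cdot\nabla\psi}{|x|^2}=4Ng^{1/2},
$$
we have $\nabla h\cdot G=4N^3g^{1/2}k'$. Thus, the required identity is equivalent to
$$
k'=-\frac{c_0}4\,g^{-1/2}-24\big(101g^{-3/2}-34g^{-1/2}\big).
$$
There is a unique $c_0$ for which the right-hand side has mean zero, and $c_0>0$ by Lemma \ref{sign}. For this $c_0$, any primitive $k$ is smooth and $2\pi$-periodic, which finishes the proof.
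\end{proof}

\subsection{The exact equation}
For $\lambda>0$ and $a\in\{0,1\}$, we define
$$
\varphi(x)=\lambda\,(1+a\psi(x))^{-1/2},\qquad F_0=\varphi\, G,\qquad \eta(x)=\varphi(x)|x|^2 .
$$
The case $a=0$ is used for the local result and the case $a=1$ for the global one. Up to absolute factors, $\eta(x)$ is equal to $\lambda|x|^2(1+a|x|^4)^{-1/2}$. This function increases with $|x|$, and it is multiplied by at most $4$ when $|x|$ is doubled. Moreover, $|D^j\varphi|\leq C\varphi|x|^{-j}$ for $j=1,2$. Hence, with an absolute constant $C$,
\begin{equation}\label{symbol}
\begin{gathered}
|D^jF_0(x)|\leq C\eta(x)|x|^{1-j}\quad (j=0,1,2,\ x\neq0),\\
\eta(x')\leq C\eta(x)\quad\mbox{whenever }|x'|\leq2|x|.
\end{gathered}
\end{equation}
We consider the equation
\begin{equation}\label{forced}
\ddot x+\dot x=F_0(x)+p(t),
\end{equation}
where $p$ is continuous, and we set $\Theta(s)=s^3/(1+s^2)$.

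\begin{proposition}\label{lyapunov}
There is an absolute constant $\delta>0$ with the following property. For each $\lambda>0$ and $a\in\{0,1\}$, there are a $C^1$ function $E\colon\R^2\times\R^2\to\R$ and constants $c,C>0$ such that, on the set
$$
\Omega=\{(x,v);\ \eta(x)\leq\delta\mbox{ and }\eta(x+v)\leq\delta\},
$$
we have:
\begin{itemize}
\item[(a)] $c\,(|x|^2+|v|^2)\leq E(x,v)\leq C(|x|^2+|v|^2)$;
\item[(b)] $\dot E\leq-c\,\Theta(E)+C\sqrt E\,|p|$ along the solutions $(x,v)=(x,\dot x)$ of \eqref{forced}.
\end{itemize}
\end{proposition}
\begin{proof}
We use the variables
$$
\xi=x+v,\qquad w=v-F_0(\xi).
$$
We write $r=|\xi|$. Unless another argument is shown, $\eta$, $\varphi$, $F_0$, $G$, $N$, $h$ and their derivatives are evaluated at $\xi$. We define
$$
V=N+\varphi h,\qquad E=V+M|w|^2,
$$
where $M\geq1$ is an absolute constant to be chosen. We assume $\delta\leq 1$. Until the last step, the constants do not depend on $\lambda$, $a$, $\delta$ or $M$. We have
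$$
|\varphi h|\leq C\eta r^2,\qquad |\nabla(\varphi h)|\leq C\eta r,\qquad |v-w|\leq C\eta r .
$$
Thus, for small $\delta$, both $E$ and $|x|^2+|v|^2$ are comparable to $r^2+|w|^2$ on $\Omega$. This proves (a).

Let $Z=F_0(\xi-v)-F_0(\xi)$. By \eqref{forced},
\begin{equation}\label{system}
\dot\xi=F_0+Z+p,\qquad \dot w=-w+Z+p-DF_0\,(F_0+Z+p).
\end{equation}
We write $Z=-DF_0\,F_0+e$ and we claim that, on $\Omega$,
\begin{equation}\label{error}
r|e|\leq C(\eta r|w|+\eta^3r^2+\delta|w|^2),\qquad |Z|\leq C(\eta^2r+\delta|w|).
\end{equation}
There are two cases.

\noindent (1) $|w|\leq r/4$. We may assume $r>0$. Then $|v|\leq|w|+C\eta r\leq r/2$ for small $\delta$. By Taylor's formula and \eqref{symbol}, $Z=-DF_0\,v+O(\eta|v|^2/r)$. Since $v=F_0+w$, we obtain $|e|\leq C(\eta|w|+\eta^3r)$. Together with $|DF_0\,F_0|\leq C\eta^2r$, this gives \eqref{error}.

\noindent (2) $|w|>r/4$. Then $|v|\leq C|w|$. Every point of the segment from $x$ to $\xi$ has norm at most $\max\{|x|,|\xi|\}$. So, by \eqref{symbol} and the definition of $\Omega$, $|DF_0|\leq C\delta$ on this segment. Hence $|Z|\leq C\delta|w|$ and $|e|\leq C\delta|w|$, which gives \eqref{error} again.

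Since $N$ and $\varphi$ are functions of $\psi$, we have $\nabla N\cdot G=\nabla\varphi\cdot G=0$. Therefore
$$
\nabla V\cdot F_0=\varphi^2\,\nabla h\cdot G,\qquad DF_0\,F_0=\varphi^2\,DG\,G .
$$
By \eqref{system} and Lemma \ref{corrector},
$$
\dot V=-c_0\varphi^2N^3+\nabla N\cdot e+\nabla(\varphi h)\cdot Z+\nabla V\cdot p .
$$
Now $\varphi^2N^3\geq\eta^2r^2$ and $\eta\leq\delta$. Thus, \eqref{system} and \eqref{error} give an absolute constant $C_1$ such that
\begin{align*}
\dot V&\leq-c_0\eta^2r^2+C_1\big(\eta r|w|+\delta\eta^2r^2+\delta|w|^2+r|p|\big),\\
\frac d{dt}|w|^2&\leq-2|w|^2+C_1\big(\delta\eta r|w|+\delta|w|^2+|w||p|\big).
\end{align*}
We choose $M=\max\{1,2C_1^2/c_0\}$, so that
$$
C_1\eta r|w|\leq\frac{c_0}4\eta^2r^2+\frac M2|w|^2 .
$$
Then we choose $\delta$ so small that the terms containing $\delta$ contribute at most $\frac{c_0}4\eta^2r^2+\frac M2|w|^2$ to $\dot E$. We obtain
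$$
\dot E\leq-\frac{c_0}2\eta^2r^2-M|w|^2+C_1(r+M|w|)\,|p| .
$$
Finally, $\eta^2r^2\geq\lambda^2\Theta(r^2)/101$ and $|w|^2\geq\Theta(|w|^2)$. The function $\Theta$ is increasing and satisfies $\Theta(2s)\leq8\Theta(s)$, and $E$ is comparable to $\max\{r^2,|w|^2\}$. This proves (b), with $c$ depending on $\lambda$.
\end{proof}

\section{Solenoidal traps}\label{traps}

\subsection{The local case}

\begin{theorem}\label{local}
Let $n\geq2$ and let $F$ be a locally Lipschitz vector field near $0\in\R^n$ of the form
$$
F(x,y)=\big(G(x)+P(x,y),\,-y^{[3]}\big)+R(x,y),
$$
where $P(x,y)=O(|x||y|^2)$ and $R(q)=o(|q|^6)$. Then $F$ is a trap for all $m,\gamma>0$. Moreover, the solutions that start near the equilibrium satisfy $|q(t)|+|\dot q(t)|=O(t^{-1/4})$ as $t\to+\infty$.
\end{theorem}
\begin{proof}
We use the form \eqref{normal}, and we allow the constants to depend on $\lambda$ and $F$. We work in a small neighborhood of the origin of the phase space. Let
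$$
H=|y+\dot y|^2+|\dot y|^2,
$$
which is comparable to $|y|^2+|\dot y|^2$. Since $\ddot y+\dot y=-\lambda y^{[3]}+O(|R|)$, we have
$$
\dot H=-2|\dot y|^2-2\lambda\sum_jy_j^4-4\lambda\,\dot y\cdot y^{[3]}+O(\sqrt H\,|R|).
$$
As $4\lambda|\dot y\cdot y^{[3]}|\leq|\dot y|^2+4\lambda^2|y|^6$, near the origin we obtain
\begin{equation}\label{Hdot}
\dot H\leq-cH^2+C\sqrt H\,|R| .
\end{equation}

Let $E=E(x,\dot x)$ be given by Proposition \ref{lyapunov} with $a=0$. The set $\Omega$ is a neighborhood of the origin. The component $x$ solves \eqref{forced} with $|p|\leq C(H\sqrt E+|R|)$, and $\Theta(E)\geq E^3/2$ when $E\leq1$. Hence
\begin{equation}\label{Edot}
\frac d{dt}E^2\leq-cE^4+CHE^2+CE^{3/2}|R| .
\end{equation}

We set $L=E^2+KH$, where $K\geq 1$ is a constant. This function is $C^1$ and positive definite. If $K$ is large, the term $CHE^2$ is absorbed by $-cE^4-cKH^2$. We fix such a $K$. Then \eqref{Hdot} and \eqref{Edot} give, for $L\leq1$,
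$$
\dot L\leq-cL^2+C\sqrt L\,|R| .
$$
Since $|q|^2\leq C(E+H)\leq C\sqrt L$, we have $|R|=o(L^{3/2})$. Therefore
\begin{equation}\label{Ldot}
\dot L\leq-\frac c2\,L^2
\end{equation}
in a neighborhood of the origin. By Lyapunov's theorem, the equilibrium is asymptotically stable. Integrating \eqref{Ldot}, we obtain $L=O(1/t)$. The decay rate follows, because $|q|^2+|\dot q|^2\leq C\sqrt L$.
\end{proof}

As a consequence, we obtain the answer to Question A.

\begin{corollary}\label{cubic}
For every $n\geq2$, the homogeneous cubic field
$$
F_*(x,y)=\Big(G(x)+\frac32|y|^2x,\ -y^{[3]}\Big)
$$
is solenoidal, vanishes only at the origin, and is a trap for all $m,\gamma>0$. Any analytic field with the same $6$-jet at the origin is also a trap for all $m,\gamma>0$.
\end{corollary}
\begin{proof}
We have $\dv F_*=3|y|^2-3|y|^2=0$. If $F_*(x,y)=0$, then $y=0$ and $\nabla\psi(x)=0$, so $x=0$. The rest follows from Theorem \ref{local}.
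\end{proof}

The hypothesis $n\geq2$ is necessary, since a solenoidal field on the line is constant.

\begin{remark}\label{limits}
{\rm Both friction and inertia are needed.

If $\gamma=0$, the equilibrium of $F_*$ is unstable, in agreement with Kozlov's conjecture. Indeed, on the invariant subspace $y=\dot y=0$, the quantity $\ell=x_1\dot x_2-x_2\dot x_1$ satisfies $m\dot\ell=4\psi(x)$. A motion that starts at rest at a point $x\neq0$ soon has $\ell\geq\ell_0>0$. If $|x|,|\dot x|\leq1$ for all $t\geq0$, then from that time on $|x|\geq\ell_0$ and $m\dot\ell\geq4\ell_0^4$, which contradicts $\ell\leq1$.

If $m=0$ and $n\geq3$, the equilibrium is unstable as well. Along $\dot q=F_*(q)$, we have $\dot\psi=6|y|^2\psi$ and $y_j(t)^2=y_j(0)^2/(1+2y_j(0)^2t)$. Hence $\psi(x(t))\to+\infty$ whenever $x(0)\neq0$ and $y(0)\neq0$.}
\end{remark}

\begin{remark}
{\rm By Proposition \ref{nilpotent}, convergence to a point does not survive arbitrary small solenoidal perturbations. Confinement does survive them. By \eqref{Ldot}, $\dot L$ is bounded above by a negative constant on each small level set $\{L=\varepsilon\}$. So $\{L\leq\varepsilon\}$ remains positively invariant for every locally Lipschitz force field that is sufficiently $C^0$-close to $F_*$.}
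\end{remark}

\subsection{The global case}

\begin{theorem}\label{global}
Let $\delta$ be the constant of Proposition \ref{lyapunov}. For every $n\geq2$, the analytic field
$$
F(x,y)=\Big(\frac{G(x)}{\sqrt{1+\psi(x)}}+\frac32|y|^2x,\ -y^{[3]}\Big)
$$
is solenoidal on $\R^n$. It is a trap for all $m,\gamma>0$, and it is a global trap whenever $m\leq\delta\gamma^2$.
\end{theorem}
\begin{proof}
The field is solenoidal because $\dv G=0$ and $\nabla\psi\cdot G=0$. Since $F-F_*=O(|q|^7)$, it is a trap by Corollary \ref{cubic}.

Suppose that $\lambda=m/\gamma^2\leq\delta$, and consider any solution of \eqref{normal}. Each $y_j$ solves $\ddot y_j+\dot y_j+\lambda y_j^3=0$. The energy $\frac12\dot y_j^2+\frac\lambda4y_j^4$ is proper and has derivative $-\dot y_j^2$. By LaSalle's invariance principle, $y$ is defined for all $t\geq0$ and $(y,\dot y)\to0$.

We apply Proposition \ref{lyapunov} with $a=1$. Since $\psi\geq|x|^4$, we have $\eta\leq\lambda\leq\delta$ everywhere, so $\Omega=\R^2\times\R^2$. The component $x$ solves \eqref{forced} with $p=\frac32\lambda|y|^2x$. Hence
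$$
\dot E\leq\Big(-\frac{c\,E^2}{1+E^2}+C|y|^2\Big)E .
$$
In particular, the solution exists for all $t\geq0$. Let $\varepsilon>0$. For large $t$, we have $C|y|^2\leq\frac c2\,\varepsilon^2/(1+\varepsilon^2)$, and then $\dot E\leq-\frac c2\Theta(\varepsilon)$ whenever $E\geq\varepsilon$. Thus $E\leq\varepsilon$ for all large $t$. Therefore $(x,\dot x)\to0$.
\end{proof}

\section{Traps made of light and of fluid}\label{applications}

In this section, $n=3$.

\subsection{Radiation pressure}
Fix a wave number $k>0$. A {\bf beam} is a finite sum of plane wave solutions of the time-harmonic Maxwell equations. In suitable units, its complex amplitudes are
$$
\mathbf E=\sum_j\mathbf e_j\,e^{ik_j\cdot q},\qquad \mathbf B=\frac1k\sum_jk_j\times\mathbf e_j\,e^{ik_j\cdot q},
$$
where $k_j\in\R^3$, $|k_j|=k$ and $k_j\cdot\mathbf e_j=0$. Its time-averaged Poynting vector is $S=\frac12{\rm Re}(\mathbf E\times\overline{\mathbf B})$, and its intensity is $I=|\mathbf E|^2$. For a family of {\bf mutually incoherent} beams, that is, beams with independent uniformly distributed overall phases, the averaged Poynting vectors and intensities add. The scattering force considered in \cite{AG} is $\sigma S$, with a constant $\sigma>0$. The gradient force, on which optical tweezers rely, is a multiple of $\nabla I$.

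\begin{lemma}\label{mode}
Let $\kappa,\alpha\in\R^3$ and $\vartheta\in\R$, with $0<|\kappa|<2k$, $\alpha\neq0$ and $\alpha\cdot\kappa=0$. Then there are two mutually incoherent linearly polarized beams, each made of two plane waves, whose total intensity is constant and whose total Poynting vector is $\alpha\cos(\kappa\cdot q+\vartheta)$.
\end{lemma}
\begin{proof}
Let $b$ be the positive multiple of $\alpha$ with $|b|^2=k^2-|\kappa|^2/4$. Let $\mathbf e$ be a real unit vector orthogonal to $b$ and $\kappa$. For $A>0$, the beam
$$
\mathbf E=A\,\mathbf e\,\big(e^{i((b+\kappa/2)\cdot q+\vartheta)}+e^{i(b-\kappa/2)\cdot q}\big)
$$
has
$$
S=\frac{A^2}k\big(1+\cos(\kappa\cdot q+\vartheta)\big)\,b,\qquad I=2A^2\big(1+\cos(\kappa\cdot q+\vartheta)\big).
$$
The second beam is obtained by replacing $(b,\vartheta)$ with $(-b,\vartheta+\pi)$. The totals are $S=\frac{2A^2}k\cos(\kappa\cdot q+\vartheta)\,b$ and $I=4A^2$. It remains to choose $A$ such that $2A^2b/k=\alpha$.
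\end{proof}

\begin{theorem}\label{optical}
For every $k>0$, there is a finite family of mutually incoherent linearly polarized beams of wave number $k$ such that:
\begin{itemize}
\item[(a)] the total intensity is constant, so the gradient force vanishes identically;
\item[(b)] the scattering force $\sigma S$ is a trap for all $\sigma,m,\gamma>0$.
\end{itemize}
\end{theorem}
\begin{proof}
The $7$-jets at the origin of the functions $\sin(\kappa\cdot q+\vartheta)$, with $0<|\kappa|<2k$ and $\vartheta\in\R$, span the space of all $7$-jets. Indeed, a linear functional on this space has the form $f\mapsto(Q(\partial)f)(0)$ for a real polynomial $Q$. If it annihilates all these functions, then $Q(i\kappa)=0$ on an open set, and so $Q=0$.

Since $F_*$ is a solenoidal polynomial field, $F_*=\curl W$ for a polynomial field $W$. By the previous paragraph, $W$ has the same $7$-jet as a finite sum $\sum_jd_j\sin(\kappa_j\cdot q+\vartheta_j)$, with $d_j\in\R^3$ and $0<|\kappa_j|<2k$. Taking the curl, we see that
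$$
S(q)=\sum_j(\kappa_j\times d_j)\cos(\kappa_j\cdot q+\vartheta_j)
$$
has the same $6$-jet as $F_*$. By Lemma \ref{mode}, applied to each non-zero term, $S$ is the total Poynting vector of a family that satisfies (a). By Corollary \ref{cubic}, $S$ is a trap for $(m/\sigma,\gamma/\sigma)$, which is (b).
\end{proof}

We do not know whether a single coherent beam is enough.

\subsection{Heavy particles in steady viscous flows}
Let $\nu>0$. For $(x,y)\in\R^2\times\R$, we define
$$
U(x,y)=\Big(G(x)-816y^2Jx+\frac32y^2x,\ -y^3\Big),\qquad \Pi=\nu\Big(\frac32|x|^2-3y^2\Big).
$$
By \eqref{hessian}, $\Delta G=1632Jx$, and so $\Delta U=(3x,-6y)$. Thus,
\begin{equation}\label{stokes}
\nu\Delta U=\nabla\Pi,\qquad \dv U=0 .
\end{equation}
In other words, $U$ is a polynomial Stokes flow, and it is a trap by Theorem \ref{local}. We now correct it to a solution of the Navier--Stokes equations without changing its $6$-jet.

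\begin{theorem}\label{fluid}
For every $\nu>0$, there is a smooth solution $(u,\pi)$ of
$$
(u\cdot\nabla)u+\nabla\pi=\nu\Delta u,\qquad \dv u=0
$$
in a ball centered at $0\in\R^3$, with $u(0)=0$, such that the equilibrium of $\tau\ddot q=u(q)-\dot q$ at the origin is asymptotically stable for every $\tau>0$.
\end{theorem}
\begin{proof}
Let $\mathbb B$ be the closed unit ball. We consider the Banach spaces
\begin{align*}
\mathcal X&=\{w\in C^{6,1/2}(\mathbb B,\R^3);\ \dv w=0\mbox{ and the $6$-jet of $w$ at $0$ is zero}\},\\
\mathcal Y&=\{f\in C^{4,1/2}(\mathbb B,\R^3);\ \mbox{the $4$-jet of $f$ at $0$ is zero}\}.
\end{align*}
We use the classical Schauder theory of the Stokes system (see \cite[Chapter IV]{Galdi}). For each $f\in C^{4,1/2}(\mathbb B,\R^3)$, the problem
$$
\nu\Delta w-\nabla\varpi=f,\qquad \dv w=0,\qquad w|_{\partial\mathbb B}=0,\qquad \int_{\mathbb B}\varpi=0
$$
has a unique solution $(w,\varpi)\in C^{6,1/2}\times C^{5,1/2}$, which depends linearly and continuously on $f$.

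If $f\in\mathcal Y$, the Taylor polynomials at $0$ of $w$ and $\varpi$, of degrees $6$ and $5$ respectively, solve the homogeneous Stokes system. Subtracting them, we obtain a bounded linear operator $T\colon\mathcal Y\to\mathcal X$ such that $\nu\Delta Tf-f$ is a gradient for all $f\in\mathcal Y$.

For $w\in\mathcal X$, the field $\mathcal Q(w)=((U+w)\cdot\nabla)(U+w)$ is $O(|q|^5)$ and belongs to $\mathcal Y$. The mapping $\mathcal Q\colon\mathcal X\to\mathcal Y$ is bounded and Lipschitz on the closed unit ball of $\mathcal X$. So, for small $\rho>0$, the mapping $\rho^4\,T\circ\mathcal Q$ is a contraction of this ball. Let $w$ be its fixed point. By \eqref{stokes}, the field $\tilde u=U+w$ is solenoidal and $\nu\Delta\tilde u-\rho^4(\tilde u\cdot\nabla)\tilde u$ is a gradient. Therefore
$$
u(q)=\rho^3\,\tilde u(q/\rho)=U(q)+\rho^3w(q/\rho)
$$
solves the steady Navier--Stokes equations in $\{|q|<\rho\}$, with a suitable pressure. It is smooth by interior regularity. Since $w\in\mathcal X$, we have $u-U=O(|q|^{13/2})$. The result follows from Theorem \ref{local}, with $m=\tau$ and $\gamma=1$.
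\end{proof}

\end{document}
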